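\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Leb}{{\mathcal H}^1}
\newcommand{\Ok}{{\mathcal O}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Invisibility of self-similar sets]{A short proof of invisibility
for self-similar 1-sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Simon and Solomyak that all radial
projections of a planar self-similar 1-set have zero length, provided that
the Open Set Condition holds and the set is not on a line. The proof
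consists of a maximum principle and a sum over the cylinders of one level.
\end{abstract}

\maketitle

\section{Introduction}

The directions in which a set $\Lam\subset\R^2$ is seen from a point $a$
form its radial projection $P_a(\Lam\setminus\{a\})\subset S^1$, where
$$
P_a(x)=\frac{x-a}{|x-a|}\,.
$$
We write $\Leb$ for length, that is, one-dimensional Hausdorff measure,
and call $\Lam$ {\em invisible from $a$} when
$\Leb(P_a(\Lam\setminus\{a\}))=0$. A {\em 1-set} is a Borel set of
positive and finite length. Our purpose is to give a simple proof of the
following result, which applies, for instance, to the four corner Cantor
set.

\begin{theorem}[Simon and Solomyak \cite{SS}] \label{th-main}
If a self-similar 1-set $\Lam\subset\R^2$ satisfies the Open Set Condition
and is not contained in a line, then it is invisible from every point of
the plane.
\end{theorem}

Here {\em self-similar} means that $\Lam$ is nonempty and compact, and
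$$
\Lam=\bigcup_{i=1}^m S_i(\Lam),\qquad S_i(x)=\lam_i\Ok_ix+b_i,
$$
with $\lam_i\in(0,1)$, $\Ok_i$ orthogonal and $b_i\in\R^2$. The Open Set
Condition asks for a nonempty open set whose images under the $S_i$ are
disjoint subsets of it. It implies that the Hausdorff dimension $s$ of
$\Lam$ solves $\sum_i\lam_i^s=1$, see \cite[5.3]{Hutch}. In
Theorem~\ref{th-main} we therefore have
\begin{equation} \label{eq-sum}
\lam_1+\dots+\lam_m=1,
\end{equation}
and we make no further use of separation.

A set as in the theorem is {\em purely unrectifiable}: it meets every
rectifiable curve in zero length \cite{Hutch,Mat}. By Besicovitch's theorem
\cite{Bes}, almost all orthogonal projections of a purely unrectifiable
1-set have zero length. Such a set may nevertheless be visible from a set
of points of dimension one, as Marstrand \cite{Mar} showed. The issue in
Theorem~\ref{th-main} is thus to reach {\em every} point $a$.

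The proof in \cite{SS} starts from Besicovitch's theorem and shows that
the radial projection of the natural measure on $\Lam$ has infinite upper
density at almost every direction in which $\Lam$ is seen. For this it
finds many cylinders lined up in a given direction, and reproduces them
near a typical point by a recurrence lemma, whose proof splits into cases
according to the rotations and reflections present. We bound the length of
the image directly. A maximum principle gives an estimate for the linear
projections of {\em all} cylinders, and we add up this estimate over one
level of the construction. No measure on $\Lam$, typical point, recurrence
or case analysis is involved. Granting the two classical results above, as
\cite{SS} does, the proof is complete at the end of Section 3. Section 4
shows that the same estimate can replace both of them, so that in the end
we need only (\ref{eq-sum}) and basic real analysis.

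The closest earlier work is that of Farkas \cite{Far}. He proved that the
measure of a linear image of a self-similar set is upper semicontinuous in
the linear map and invariant under the closed group generated by the
$\Ok_i$, and that disjoint pieces have essentially disjoint images
\cite[Proposition 1.11, Theorem 1.3, Corollary 1.4]{Far}. We reprove the
cases that we need, with the maximum principle in place of his Vitali
covering argument. When the rotations are dense, he also showed that $C^1$
images in $\R$ are null, by linearizing on cylinders and summing
\cite[Theorem 1.5]{Far}; this extended a result of Ero\u{g}lu \cite{Ero}.
Our Proposition~\ref{prop-sard} is a localized form of that argument,
which stays useful when some projections have positive length.
Linearization on cylinders is also used in \cite{HS} for dimension and in
\cite{LMT} for averages over families of nonlinear projections. For equal
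ratios and $\Ok_i=I$, a quantitative version of Theorem~\ref{th-main} is
due to Bond, {\L}aba and Zahl \cite{BLZ}.

\section{Preliminaries}

After translating and rescaling, we may assume that $0\in\Lam$ and
$\diam\Lam=1$. Let $\Ak=\{1,\dots,m\}$ and $\Ak^*=\bigcup_{n\ge1}\Ak^n$.
For a word $w=i_1\dots i_n$ put
$$
S_w=S_{i_1}\circ\dots\circ S_{i_n},\qquad
\lam_w=\lam_{i_1}\cdots\lam_{i_n},\qquad
\Ok_w=\Ok_{i_1}\cdots\Ok_{i_n}.
$$
The {\em cylinder} $\Lam_w=S_w(\Lam)$ has diameter $\lam_w$, and for every
$n$,
\begin{equation} \label{eq-level}
\Lam=\bigcup_{w\in\Ak^n}\Lam_w,\qquad \sum_{w\in\Ak^n}\lam_w=1.
\end{equation}
For any $\xi\in\R^2$ let $p_\xi x=\xi\cdot x$. Since $\Ok_w$ is
orthogonal,
\begin{equation} \label{eq-scale}
p_\xi\Lam_w\ \mbox{ is a translate of }\ \lam_w\,p_{\Ok_w^{-1}\xi}\Lam.
\end{equation}

Write $N_\delta(E)$ for the closed $\delta$-neighborhood of a compact set
$E\subset\R$, and let
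$$
F(\xi)=\Leb(p_\xi\Lam),\qquad F_\delta(\xi)=\Leb(N_\delta(p_\xi\Lam)).
$$
Then $F(t\xi)=|t|F(\xi)$ for $t\in\R$. As $\Lam$ is a compact subset of
the closed unit disk,
\begin{equation} \label{eq-usc}
\lim_{\delta\to0}F_\delta(\xi)=F(\xi),\qquad
F(\eta)\le F_\delta(\eta)\le F_{2\delta}(\xi)\ \ \mbox{if }
|\eta-\xi|\le\delta.
\end{equation}
In particular, $F$ is upper semicontinuous: the sets $\{F<c\}$ are open.

\section{Proof of the main theorem}

\begin{lemma}[Uniformity Lemma] \label{lem-unif}
{\rm (i)} $\Leb(p_\xi\Lam_w)=\lam_wF(\xi)$ for all $\xi\in\R^2$ and
$w\in\Ak^*$.

{\rm (ii)} If $F<c$ on a compact set $K\subset\R^2$, then there is
$\delta\in(0,1)$ such that
$$
\Leb(N_{\delta\lam_w}(p_\xi\Lam_w))\le c\lam_w
\quad\mbox{for all } \xi\in K \mbox{ and } w\in\Ak^*.
$$
\end{lemma}

{\em Proof.}
Let $G$ be the closure of the semigroup $\{\Ok_w:\ w\in\Ak^*\}$. It is a
compact group, because the inverse of an orthogonal map is a limit of its
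positive powers. Being upper semicontinuous, $F$ attains its maximum over
an orbit $G\xi$ at some point $\eta$. By (\ref{eq-level}) and
(\ref{eq-scale}), for every $n$,
$$
F(\eta)\le\sum_{w\in\Ak^n}\lam_wF(\Ok_w^{-1}\eta)\le F(\eta).
$$
So all the points $\Ok_w^{-1}\eta$ are maximum points too. They are dense
in the orbit, and the set of maximum points is closed. Hence {\em $F$ is
constant on every orbit of $G$}, and (i) follows from (\ref{eq-scale}).

In (ii) we now know that $F<c$ on the compact set $GK$. By (\ref{eq-usc}),
each point of $GK$ has a neighborhood on which $F_\delta<c$ for some
$\delta\in(0,1)$. A finite subcover gives one $\delta$ for all of $GK$.
The length in (ii) equals $\lam_wF_\delta(\Ok_w^{-1}\xi)$, so it is less
than $c\lam_w$. \qed

\begin{lemma}[Projection Lemma] \label{lem-proj}
$F(1,t)=0$ for almost every $t\in\R$.
\end{lemma}

This is Besicovitch's theorem for the purely unrectifiable set $\Lam$. A
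direct proof is given in the next section.

The main step is an inequality in the spirit of Sard's theorem, in which
$F(\nabla f)$ plays the part of the derivative.

\begin{prop} \label{prop-sard}
Let $f$ be a real $C^1$ function on an open set $\Om\subset\R^2$, let
$c>0$, and put $Z_c=\{x\in\Lam\cap\Om:\ F(\nabla f(x))<c\}$. Then
$\Leb(f(Z_c))\le c$.
\end{prop}

{\em Proof of Theorem~\ref{th-main} from Proposition~\ref{prop-sard}.}
Fix $a=(a_1,a_2)$. On $\Om=\{x:\ x_2\ne a_2\}$ let
$$
f(x)=-\frac{x_1-a_1}{x_2-a_2}\,,\qquad\mbox{so that}\qquad
\nabla f(x)=\frac{(1,f(x))}{a_2-x_2}\,.
$$
If $t\in f(\Lam\cap\Om)$ and $F(1,t)=0$, then $t\in f(Z_c)$ for every
$c>0$. These $t$ form a null set by the proposition, and the remaining
$t\in f(\Lam\cap\Om)$ form a null set by Lemma~\ref{lem-proj}. Thus
$\Leb(f(\Lam\cap\Om))=0$. Since $P_a=\pm(-f,1)/\sqrt{1+f^2}$ on $\Om$, and
$P_a$ takes only two values off $\Om$, the set $\Lam$ is invisible from
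$a$. \qed

\medskip

{\em Proof of Proposition~\ref{prop-sard}.}
The set $Z_c$ is relatively open in $\Lam$, hence an increasing union of a
sequence of compact sets. So it is enough to bound $\Leb(f(E))$ for a
compact $E\subset Z_c$. Take $\delta$ from Lemma~\ref{lem-unif}(ii) with
$K=\nabla f(E)$. Since $\nabla f$ is uniformly continuous near $E$, the
following holds for $n$ large. Whenever $w\in\Ak^n$ and
$x\in\Lam_w\cap E$, we have $\Lam_w\subset\Om$ and, with
$\xi=\nabla f(x)$,
$$
|f(y)-f(x)-p_\xi(y-x)|\le\delta\lam_w\quad\mbox{for all } y\in\Lam_w.
$$
Then $f(\Lam_w)$ lies in a translate of $N_{\delta\lam_w}(p_\xi\Lam_w)$,
so its length is at most $c\lam_w$. Summing over the cylinders of level
$n$ which meet $E$, we get $\Leb(f(E))\le c$ by (\ref{eq-level}). \qed

\section{Proof of the projection lemma~\ref{lem-proj}}

The idea is that the projections of two cylinders never overlap in
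positive length, whereas a small change of direction would slide one
across the other if the cylinders were nearly lined up. Overlaps obtained
by varying the direction were used by Peres, Simon and Solomyak
\cite{PSS1,PSS2} for sets without rotations; see also \cite{Far2}. The
last step, that a tangent forces $\Lam$ into a line, goes back to Mattila
\cite{Mat}.

Abbreviate $p_t=p_{(1,t)}$, $F(t)=F(1,t)$ and $\lam_{\min}=\min_i\lam_i$.
By Lemma~\ref{lem-unif}(i) and (\ref{eq-level}), the lengths of the sets
$p_t\Lam_w$, $w\in\Ak^n$, add up to the length of their union, so their
pairwise intersections are null. If neither of the words $u,v$ is a prefix
of the other, we subdivide $\Lam_u$ and $\Lam_v$ to a common level and
obtain
\begin{equation} \label{eq-add}
\Leb(p_t\Lam_u\cup p_t\Lam_v)=(\lam_u+\lam_v)F(t)\quad\mbox{for all }t.
\end{equation}

Suppose that the lemma fails. The function $F$ is Borel and locally
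bounded, so by Lebesgue's differentiation theorem there is $\tau$ such that
$c:=F(\tau)>0$ and the averages of $F$ over intervals centered at $\tau$
tend to $c$ as the intervals shrink.

\smallskip

{\sc Claim.} {\em There is $h>0$ such that
$|p_\tau(x-y)|\ge h|x_2-y_2|$ for all $x,y\in\Lam$.}

\smallskip

Let $M=2+|\tau|$ and $0<\eps<(c\lam_{\min})^2/(24M)$. Take $\delta$ from
Lemma~\ref{lem-unif}(ii) for $K=\{(1,\tau)\}$ and the bound $c+\eps$.
Choose $h>0$ so small that $3Mh\le\delta$ and the average of $F$ over
$J=[\tau-3Mh,\tau+3Mh]$ is at least $c-\eps$.

Assume that $x,y$ violate the claim for this $h$. Put $d=|x_2-y_2|$ and
$r=hd$, so that $|p_\tau(x-y)|<r<d\le1$. Choose cylinders $\Lam_u\ni x$
and $\Lam_v\ni y$ with $\lam_u,\lam_v\in(\lam_{\min}r,r]$. Neither
cylinder contains both points, since $|x-y|>r$; hence (\ref{eq-add})
applies. The sets
$$
U=N_{\delta\lam_u}(p_\tau\Lam_u)-p_\tau x,\qquad
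V=N_{\delta\lam_v}(p_\tau\Lam_v)-p_\tau y
$$
lie in $[-Mr,Mr]$, and Lemma~\ref{lem-unif} gives
$$
c\lam_u\le\Leb(U)\le(c+\eps)\lam_u,\qquad
c\lam_v\le\Leb(V)\le(c+\eps)\lam_v.
$$
Put $g(s)=\Leb((U+s)\cap V)$ and $s(t)=p_t(x-y)$. For $t\in J$ we have
$|t-\tau|\le\delta$, hence $p_t\Lam_u\subset U+p_tx$ and
$p_t\Lam_v\subset V+p_ty$. By (\ref{eq-add}),
$$
(\lam_u+\lam_v)F(t)\le\Leb((U+s(t))\cup V)
\le(\lam_u+\lam_v)(c+\eps)-g(s(t)).
$$
Integrating over $J$, we find that
\begin{equation} \label{eq-upper}
\int_Jg(s(t))\,dt\le 2r\cdot2\eps\cdot6Mh=24M\eps\,rh.
\end{equation}
On the other hand, $g$ vanishes outside $[-2Mr,2Mr]$, and
$\int_\R g=\Leb(U)\Leb(V)$ by Fubini's theorem. The function $s(t)$ is
affine with slope $\pm d$, and $|s(\tau)|<r$, so $s(J)$ contains
$[-2Mr,2Mr]$. Therefore
$$
\int_Jg(s(t))\,dt=\frac{\Leb(U)\Leb(V)}{d}\ge(c\lam_{\min})^2\,rh.
$$
This contradicts (\ref{eq-upper}) by the choice of $\eps$, and proves the
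claim.

\smallskip

Since $x_1=p_\tau x-\tau x_2$, the claim shows that $p_\tau|_\Lam$ has a
Lipschitz inverse. Extend it to a Lipschitz map $\gamma:\R\to\R^2$. As
$p_\tau\Lam$ has positive length, $\gamma$ is differentiable at $p_\tau x$
for some $x\in\Lam$. Thus
$$
y=x+p_\tau(y-x)\,\gamma'(p_\tau x)+o(|y-x|)\quad\mbox{as } y\to x,\
y\in\Lam.
$$
It follows that the cylinders $\Lam_w$ containing $x$ lie in strips of
width $o(\lam_w)$ as $\lam_w\to0$. Applying $S_w^{-1}$, we see that $\Lam$
lies in arbitrarily thin strips. This is impossible, because $\Lam$
contains three non-collinear points. \qed

\section{Concluding remarks}

Sections 2--4 apply to any self-similar set which satisfies (\ref{eq-sum})
and is not on a line. They also give the following case of the results of
Ero\u{g}lu \cite{Ero} and Farkas \cite{Far} mentioned in the introduction.

\begin{corollary}
Let $\Lam$ be such a set, and suppose that the $\Ok_i$ generate an
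infinite group. Then $\Leb(f(\Lam))=0$ for every real $C^1$ function $f$
defined near $\Lam$.
\end{corollary}

{\em Proof.}
An infinite closed subgroup of $O(2)$ contains all rotations. By the proof
of Lemma~\ref{lem-unif}, $F$ is then constant on the unit circle, so
$F\equiv0$ by Lemma~\ref{lem-proj}. Hence $Z_c=\Lam$ for every $c>0$ in
Proposition~\ref{prop-sard}. \qed

\medskip

\noindent{\bf Remark.}
For a finite group the corollary can fail even for linear $f$: the
function $x_1+2x_2$ maps the four corner Cantor set of the unit square
onto $[0,3]$. What distinguishes the radial projection is that the
direction of its gradient is determined by its value, and moves with it.
The exceptional directions therefore account for only a null set of
values, however much of $\Lam$ is seen in those directions.

\begin{thebibliography}{99}

\bibitem{Bes} A. S. Besicovitch, On the fundamental geometrical properties
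of linearly measurable plane sets of points (III), {\em Math. Ann.}
{\bf 116} (1939), 349--357.

\bibitem{BLZ} M. Bond, I. {\L}aba and J. Zahl, Quantitative visibility
estimates for unrectifiable sets in the plane, {\em Trans. Amer. Math.
Soc.} {\bf 368} (2016), 5475--5513.

\bibitem{Ero} K. I. Ero\u{g}lu, On planar self-similar sets with a dense
set of rotations, {\em Ann. Acad. Sci. Fenn. Math.} {\bf 32} (2007),
409--424.

\bibitem{Far} \'A. Farkas, Projections of self-similar sets with no
separation condition, {\em Israel J. Math.} {\bf 214} (2016), 67--107.
Results are numbered as in arXiv:1307.2841.

\bibitem{Far2} \'A. Farkas, Interval projections of self-similar sets,
arXiv:1611.05948.

\bibitem{HS} M. Hochman and P. Shmerkin, Local entropy averages and
projections of fractal measures, {\em Ann. of Math.} {\bf 175} (2012),
1001--1059.

\bibitem{Hutch} J. E. Hutchinson, Fractals and self-similarity,
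{\em Indiana Univ. Math. J.} {\bf 30} (1981), 713--747.

\bibitem{LMT} I. {\L}aba, A. McDonald and K. Taylor, Favard length and
generalized projections, arXiv:2607.28793.

\bibitem{Mar} J. M. Marstrand, Some fundamental geometrical properties of
plane sets of fractional dimensions, {\em Proc. London Math. Soc.} (3)
{\bf 4} (1954), 257--302.

\bibitem{Mat} P. Mattila, On the structure of self-similar fractals,
{\em Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 7} (1982), 189--195.

\bibitem{PSS1} Y. Peres, K. Simon and B. Solomyak, Self-similar sets of
zero Hausdorff measure and positive packing measure, {\em Israel J. Math.}
{\bf 117} (2000), 353--379.

\bibitem{PSS2} Y. Peres, K. Simon and B. Solomyak, Fractals with positive
length and zero Buffon needle probability, {\em Amer. Math. Monthly}
{\bf 110} (2003), 314--325.

\bibitem{SS} K. Simon and B. Solomyak, Visibility for self-similar sets of
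dimension one in the plane, {\em Real Anal. Exchange} {\bf 32}
(2006/2007), 67--78.

\end{thebibliography}

\end{document}
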